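\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\etal}{\emph{et al.}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{The stretch factor of the Theta-4 graph is $5\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the worst-case stretch factor of the $\theta$-graph with four cones is exactly $5\sqrt2\approx 7.071$. The best published bounds were $7$ and $17$. More precisely, two vertices whose coordinates differ by $\Delta_x$ and $\Delta_y$ are joined by a path of length at most $7\max(\Delta_x,\Delta_y)+\min(\Delta_x,\Delta_y)$, and this bound is tight.
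\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on a finite set $P$ of points in the plane, with every edge weighted by its Euclidean length. The \emph{stretch factor} of $G$ is the largest ratio, over all pairs of vertices, between their distance in $G$ and their Euclidean distance. A family of graphs with bounded stretch factor is a family of \emph{geometric spanners}; see Narasimhan and Smid~\cite{NS} for background.

The $\theta_m$-graph, due to Clarkson~\cite{Cl} and Keil~\cite{Keil}, is one of the standard examples. The plane around each point $p\in P$ is split into $m$ congruent cones. In each cone, $p$ is joined to the point whose projection on the bisector of the cone is closest to $p$. For $m=4$ the cones are the four axis-parallel quadrants at $p$, and $p$ is joined to its $L_1$-nearest point in each of them. The graph is undirected. As in~\cite{Barba}, we assume that no two points of $P$ lie on a horizontal line, a vertical line, or a line of slope $\pm1$.

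The $\theta_m$-graph is a spanner for $m\ge7$~\cite{RS}, for $m=6$~\cite{BGHI} and for $m=5$~\cite{theta5}, but not for $m\le3$~\cite{Molla}. Its exact stretch factor is known for $m=6,10,14,\dots$~\cite{tight}. The case $m=4$ was first treated by Barba, Bose, De~Carufel, van Renssen and Verdonschot~\cite{Barba}, who proved an upper bound of about $237$ and a lower bound of $7$, and expected the truth to be nearer to $7$. Bose, De~Carufel, Hill and Smid~\cite{BDHS} lowered the upper bound to $17$ with a routing algorithm that also works in the directed graph. A bound of $11$ was announced in a seminar abstract of Hill~\cite{Hill}; we know of no written proof.

In this paper we close the gap for the undirected graph. Theorem~\ref{thm:upper} shows that the stretch factor is at most $5\sqrt2$. In Section~\ref{sec:lower} we construct point sets whose stretch factor tends to $5\sqrt2$; in particular, the answer is not $7$.

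The proofs are self-contained, but they use several earlier ideas. The walks of Section~\ref{sec:walks} and their potentials are variants of the greedy and sweeping steps analysed in~\cite{BDHS}, which go back to the protected points of~\cite{Barba}. Lemma~\ref{lem:clock} is a sharp form of the ``one empty quadrant'' lemma of~\cite{Barba}. Working with a polygonal norm and comparing several candidate paths is also the strategy of Bose, De~Carufel, Hill and Stuart~\cite{dir6} for the directed $\theta_6$-graph. Our lower bound combines the method of~\cite{Barba}, which destroys an edge by placing points in corners of its empty triangles, with a fine zigzag like the one in~\cite{dir6}. The main new ingredient is the barrier argument of Section~\ref{sec:crossing}. It shows that when the clockwise way around the target is too long, that way itself forces a counterclockwise route to be short.

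\section{Existence of a spanning path}\label{sec:main}

We call the four cones of a point its NE, NW, SW and SE cones. The \emph{NE-edge} of $p$ joins its \emph{tail} $p$ to its \emph{head}, the \emph{NE-neighbor} of $p$, and likewise for the other cones. A path may use an edge in either direction. Until Section~\ref{sec:lower}, all lengths are $L_1$ lengths, which only makes the upper bound stronger. For $p=(x,y)$ put
\[
\sigma(p)=x+y,\qquad \tau(p)=y-x,\qquad \|p\|=\max(|x|,|y|),\qquad \rho(p)=\|p\|_1+6\|p\|.
\]
Thus $\rho(p)=7\max(|x|,|y|)+\min(|x|,|y|)$. We call $\|p\|$ the \emph{norm} of $p$. Within its cone, the NE-neighbor minimizes $\sigma$, the SW-neighbor maximizes $\sigma$, the NW-neighbor minimizes $\tau$, and the SE-neighbor maximizes $\tau$. The length of an edge is the change in the corresponding function.

We always have a \emph{target} $t\in P$, placed at the origin. Its cones are denoted by $Q_\NE,Q_\NW,Q_\SW,Q_\SE$. The two diagonals through $t$ bound the four \emph{sectors}
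\[
\cN=\{y>|x|\},\qquad \cE=\{x>|y|\},\qquad \cS=\{y<-|x|\},\qquad \cW=\{x<-|y|\}.
\]
The graph is invariant under translations, scalings and the eight symmetries of the square. Hence every lemma may be applied with any target and in any orientation.

The \emph{greedy edge} of $p\ne t$ is its edge in the cone containing $t$. Its head is at most as far from $p$ as $t$ is. So the head has smaller norm than $p$; it has $\sigma\ge0$ if $p\in Q_\NE$, it has $\tau\ge0$ if $p\in Q_\NW$, and symmetrically in the other two cones. In particular the graph is connected.

Let $D(p,q)$ be the length of a shortest $p$-$q$-path, and let $\kappa$ be the maximum of $D(p,q)/\rho(p-q)$ over all pairs of distinct points of $P$. Our goal is to prove $\kappa\le1$. \emph{Throughout Sections~\ref{sec:main}--\ref{sec:crossing} we assume that $\kappa>1$}, and we work with the metric $\delta=D/\kappa$. It has two properties that we use constantly:
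\begin{align}
&\delta(p,q)\le\rho(p-q)\quad\text{for all $p,q\in P$, with equality for some pair $p\ne q$;}\label{eq:jump}\\
&\delta(p,q)<\ell\quad\text{if $p$ and $q$ are joined by a path of length $\ell>0$.}\label{eq:path}
\end{align}

A point $m\in P$ below $t$ is \emph{cheap} if $\delta(m,t)<7|y(m)|-|x(m)|$. A greedy edge is \emph{crossing} if one of its ends is in $Q_\SE$ and the other is in $Q_\SW$. The heart of the proof is the next lemma, which we prove in Section~\ref{sec:crossing}.

\begin{lemma}\label{lem:core}
Let $nq$ be the crossing edge whose tail $n$ is highest, and suppose that $n\in Q_\SE$. Let $R$ be the closed axis-parallel rectangle with corners $n$ and $t$. Then $q$ is cheap, or some point of $P\cap\cS\cap R$ is cheap.
\end{lemma}

We also need a simpler criterion, proved in Section~\ref{sec:walks}.

\begin{lemma}\label{lem:wall}
Let $q=(-b,-h)\in P$ with $0<b<h$. If every $m\in P\cap Q_\SE$ with $\|m\|<h$ satisfies $\tau(m)>\tau(q)$, then $q$ is cheap.
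\end{lemma}

Let $p,m\in P$ with $m$ higher than $p$, and say that $m$ is in the NE cone of $p$. The \emph{chain from $p$ towards $m$} follows NE-edges from $p$ for as long as $m$ is in the NE cone of the current vertex. The definition for the NW cone is symmetric. The chain \emph{overshoots} if its last vertex $m'$ is higher than $m$. In that case $x(m')$ is strictly between $x(p)$ and $x(m)$, and $\|m'-p\|_1<\|m-p\|_1$.

\begin{lemma}\label{lem:chain}
If the chain from $p$ towards $m$ does not overshoot, then
\[
\delta(p,m)\le|x(m)-x(p)|+7\,(y(m)-y(p)).
\]
\end{lemma}
\begin{proof}
Take $m$ as the target and assume that the chain uses NE-edges. Let $uv$ be its last edge, with $u=(-\alpha,-\beta)$. The chain is monotone, so it suffices to prove $\delta(u,m)\le\alpha+7\beta$. This follows from \eqref{eq:path} if $v=m$, and from \eqref{eq:jump} if $\alpha<\beta$. Otherwise $v=(x,-y)$ with $0<x<y<\beta<\alpha$. Every point of $P\cap Q_\SW$ of norm less than $y$ is in the NE cone of $u$, so its $\sigma$-value exceeds $\sigma(v)$. By the mirror image of Lemma~\ref{lem:wall}, $\delta(v,m)<7y-x$. Hence $\delta(u,m)<(\alpha+x+\beta-y)+7y-x<\alpha+7\beta$.
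\end{proof}

\begin{lemma}\label{lem:first}
Let $s=(a,-1)\in P$ with $|a|<1$. If $\delta(s,t)=\rho(s)$, then the greedy edge of $s$ is crossing.
\end{lemma}
\begin{proof}
Assume $a>0$ and let $v$ be the head of the edge. If $v=t$ or $v\in Q_\SE$, then $\delta(s,t)<\|s-v\|_1+\rho(v)\le\rho(s)$, a contradiction. Suppose that $v=(x,y)\in Q_\NE$, so $0<y<x<a$. Every $m\in P\cap Q_\SE$ with $\|m\|<x$ is in the NW cone of $s$, so $\tau(m)>\tau(v)$. Lemma~\ref{lem:wall}, reflected in the line of slope $-1$ through $t$, gives $\delta(v,t)<7x-y$. Then
\[
\delta(s,t)<(a-x+y+1)+7x-y<1+7a<\rho(s),
\]
again a contradiction. So $v\in Q_\SW$.
\end{proof}

\begin{theorem}\label{thm:upper}
Any two points $s,t\in P$ are joined in the $\theta_4$-graph by a path of length at most $\rho(s-t)$. Consequently, the stretch factor of the $\theta_4$-graph is at most $5\sqrt2$.
\end{theorem}
\begin{proof}
The second statement follows from the first, since $7u+v\le\sqrt{50}\sqrt{u^2+v^2}$. For the first, suppose that $\kappa>1$ and choose $s,t$ with equality in \eqref{eq:jump}. We may assume that $t$ is the origin and $s=(a,-1)$ with $|a|<1$, so that $\delta(s,t)=7+|a|$.

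By Lemma~\ref{lem:first}, the greedy edge of $s$ is crossing. Let $nq$ be the crossing edge with the highest tail, so $y(n)\ge-1$. After a reflection, which may change the sign of $a$, we have $n\in Q_\SE$. Let $m$ be the cheap point given by Lemma~\ref{lem:core}. Since $s$ is not cheap, $m$ is higher than $s$. If the chain from $s$ towards $m$ does not overshoot, then Lemma~\ref{lem:chain} gives the contradiction
\[
\delta(s,t)<|x(m)-a|+7(1-|y(m)|)+7|y(m)|-|x(m)|\le7+|a|.
\]

So the chain overshoots; let $m'$ be its last vertex. Either the chain moves away from the $y$-axis from the start, or it begins with the greedy edge of $s$, crosses the axis at once and then moves away from it. In both cases $x(m')$ is strictly between $0$ and $x(m)$. In particular $m'$ is in the NW cone of $n$, so $\tau(m')\ge\tau(q)>-1$.

If $m=q$, the chain uses NW-edges and $\tau(m')<\tau(q)$, which is impossible. If $m\in\cS\cap R$, the chain uses NE-edges and $\sigma(m')<\sigma(m)<0$. Then $m'=(x,-y)$ with $0<x<y$ and $x+y<1$. Following the chain to $m'$ and applying \eqref{eq:jump}, we get
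\[
\delta(s,t)<(x-a)+(1-y)+(7y+x)=1-a+2x+6y<7+|a|.
\]
This contradiction shows that $\kappa\le1$.
\end{proof}

\section{Sweeping walks}\label{sec:walks}

In this section we build paths that turn around the target, and we prove Lemma~\ref{lem:wall}. The following quantities measure how much of a sector is occupied by points $m\in P$ with $\|m\|\le\|p\|$:
\[
d(p)=\max_{m\in\cN}\tau(m),\qquad e(p)=\max_{m\in\cW}\,(-\sigma(m)),\qquad g(p)=\max_{m\in\cE}\,(-\tau(m)).
\]
An empty maximum is $0$. All three lie in $[0,2\|p\|]$ and are nondecreasing in $\|p\|$.

The \emph{upper walk} is defined at points $p$ with $y(p)>0$. It takes the SW-edge of $p$ if $p\in Q_\NE$, or if $p$ and its SW-neighbor both lie in $\cN$. Otherwise it takes the SE-edge, which is then greedy. It never enters $\cS$. Its \emph{potential} is
\[
\Phi(p)=\sigma(p)+2d(p)\ \text{ on }\cN\cup\cE,\qquad \Phi(p)=\tau(p)+2\|p\|\ \text{ on }\cW,\qquad\Phi(t)=0.
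\]

\begin{lemma}\label{lem:step}
Every step $pp'$ of the upper walk satisfies $\|p'\|<\|p\|$ and has length at most $\Phi(p)-\Phi(p')$. If $pp'$ is an SE-edge, then the SW cone of $p$ contains no point of $P\cap\cN$, we have $\Phi(p')=\tau(p')+2\|p'\|$, and $d(p')=\tau(p')$ if $p'\in\cN$.
\end{lemma}
\begin{proof}
A step is either greedy or goes down within $\cN$, so the norm decreases. An SW-edge has length $\sigma(p)-\sigma(p')$, its ends have $\sigma\ge0$, and $d(p')\le d(p)$. This settles the case of an SW-edge.

Let $pp'$ be an SE-edge, so $p\in Q_\NW$. A point in the SW cone of $p$ is in $\cN$ exactly when its $\sigma$-value is positive. By the rule of the walk there is no such point. Hence every point of $P\cap\cN$ lower than $p$ is in the SE cone of $p$ and has $\tau$-value at most $\tau(p')$. If $p'\in\cN$, this gives $d(p')=\tau(p')$ and $\Phi(p')=\sigma(p')+2\tau(p')=\tau(p')+2\|p'\|$. Otherwise $p'\in\cW\cup\{t\}$ and the same formula holds by definition. Finally $\Phi(p)\ge\tau(p)+2\|p\|$, because $d(p)\ge\tau(p)$ for $p\in\cN$, and the edge has length $\tau(p)-\tau(p')$.
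\end{proof}

We use three images of this walk under symmetries of the square. Lemma~\ref{lem:step} carries over to each of them.
\begin{itemize}
\item The \emph{left walk}, defined for $x(p)<0$, takes the SE-edge if $p\in Q_\NW$ or if $p$ and its SE-neighbor both lie in $\cW$. Otherwise it takes the NE-edge. Its potential is $\tau+2e$ on $\cW\cup\cN$, and $-\sigma+2\|\cdot\|$ on $\cS$ and at heads of NE-edges.
\item The \emph{right walk}, defined for $x(p)>0$, takes the SW-edge if $p\in Q_\NE$ or if $p$ and its SW-neighbor both lie in $\cE$. Otherwise it takes the NW-edge. Its potential is $\sigma+2g$ on $\cE\cup\cN$, and $-\tau+2\|\cdot\|$ on $\cS$.
\item The \emph{mirrored upper walk}, defined for $y(p)>0$, takes the SE-edge if $p\in Q_\NW$ or if $p$ and its SE-neighbor both lie in $\cN$. Otherwise it takes the SW-edge. Its potential is $\sigma+2\|\cdot\|$ on $\cE$ and at heads of SW-edges.
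\end{itemize}

The \emph{clockwise path} from a point $q\in\cS\cap Q_\SW$ follows the left walk until it reaches $t$, $Q_\SE$ or $\cN$. If it reaches $\cN$, it continues with the upper walk until it reaches $t$ or a point below $t$. Its mirror image in the $y$-axis is the \emph{counterclockwise path}, which uses the right walk and then the mirrored upper walk. For a vertex $v$ of a path, $\ell(v)$ denotes the length of the path up to $v$.

\begin{lemma}\label{lem:clock}
Let $q=(-b,-h)\in P$ with $0<b<h$, and let $z$ be the last vertex of the clockwise path from $q$.
\begin{enumerate}
\item[(a)] Each vertex $v\in\cW$ reached by the left walk satisfies $\ell(v)+\tau(v)+2e(v)\le h+3b$.
\item[(b)] Suppose that the path enters $\cN$, and let $B$ be the head of its last NE-edge. Then $B\in\cW\cap Q_\NW$ and $y(B)+e(B)=|x(B)|<b$. From the first vertex in $\cN$ onwards, every vertex $v$ satisfies
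\[
\ell(v)+\Phi(v)+4e(B)\le h+3b+2|x(B)|.
\]
\item[(c)] If $z\notin Q_\SE$, then $\delta(q,t)<h+5b$. If $z\in Q_\SE$, then $\delta(q,z)+|\sigma(z)|<h+5b$ and $\|z\|<h$; moreover $\|z\|<b$ unless the path uses only NE-edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_1$ be the first vertex outside $\cS\cap Q_\SW$. It is reached by NE-edges, so $\ell(v_1)=h+b-|\sigma(v_1)|$. If $v_1=z$ we are done. Otherwise $v_1\in\cW$ and $\|v_1\|<b$, so all later vertices have norm less than $b$. The left-walk potential of $v_1$ is $|\sigma(v_1)|+2\|v_1\|$. Hence length plus potential is at most $h+3b$ for the rest of the left walk. This proves (a), and it proves (c) when the path does not enter $\cN$.

Now let $X$ be the first vertex in $\cN$. The path goes from $B$ to $X$ by SE-edges, so $B\in\cW\cap Q_\NW$, and these edges are also steps of the upper walk. By Lemma~\ref{lem:step} we have $e(B)=-\sigma(B)=|x(B)|-y(B)$ and $\Phi(X)=\tau(X)+2y(X)\le\tau(X)+2y(B)$. Since $\ell(X)+\tau(X)=\ell(B)+\tau(B)$, part (a) gives
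\[
\ell(X)+\Phi(X)+4e(B)\le h+3b+2e(B)+2y(B)=h+3b+2|x(B)|.
\]
The sum $\ell+\Phi$ does not increase afterwards, which proves (b).

The upper walk ends at $t$, in $\cE\cap Q_\SE$ or in $\cW\cap Q_\SW$. In the first two cases (c) follows from (b). In the last case write $z=(-x,-y)$. Then $x+y\le e(B)$ and
\begin{equation}\label{eq:exit}
\rho(z)=\Phi(z)+4x+2y.
\end{equation}
So $\rho(z)\le\Phi(z)+4e(B)$, and (c) follows from (b) and \eqref{eq:jump}.
\end{proof}

Every $z\in Q_\SE$ satisfies
\begin{equation}\label{eq:cash}
\rho(z)\le|\sigma(z)|+6|\tau(z)|.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
Apply Lemma~\ref{lem:clock}(c). If $z\notin Q_\SE$, then $\delta(q,t)<h+5b<7h-b$. If $z\in Q_\SE$, then $|\tau(z)|<h-b$ by hypothesis, and \eqref{eq:cash} gives $\delta(q,t)<h+5b+6(h-b)=7h-b$.
\end{proof}

\section{The highest crossing edge}\label{sec:crossing}

This section proves Lemma~\ref{lem:core}. Write
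\[
n=(c,-r),\qquad q=(-b,-h),\qquad\lambda=h-b=-\tau(q),
\]
so that $0<b<h<r$. Suppose for a contradiction that \emph{neither $q$ nor any point of $P\cap\cS\cap R$ is cheap}. If $c>r$, then every point of $Q_\SE$ of norm less than $h$ is in the NW cone of $n$, and $q$ is cheap by Lemma~\ref{lem:wall}. So $c<r$. Thus $n\in\cS\cap R$, and
\begin{equation}\label{eq:goal}
\delta(n,t)\ge7r-c.
\end{equation}
By the choice of $n$, no point of norm less than $r$ is the tail of a crossing edge.

We first show that the clockwise path from $q$ passes over $t$ and comes down on its right. We then show that a counterclockwise path from $n$ cannot pass through it, and use this to contradict \eqref{eq:goal}.

\subsection*{The barrier}

Since $q$ is not cheap, Lemma~\ref{lem:clock}(c) shows that the clockwise path from $q$ ends in $Q_\SE$. It has no crossing edge, so it passes through $\cN$ and ends in $\cE\cap Q_\SE$. Extend it by SW-edges for as long as their heads lie in $\cE$, and call the final vertex $F$. Let $B$ be as in Lemma~\ref{lem:clock}(b) and put $e^*=e(B)$. The extension does not increase $\ell+\Phi$, so the length $L$ of the path from $q$ to $F$ satisfies
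\begin{equation}\label{eq:L}
L+\sigma(F)+2d(F)+4e^*\le h+3b+2|x(B)|<h+5b.
\end{equation}
If $|\tau(F)|\le\lambda$, then \eqref{eq:cash} and \eqref{eq:L} make $q$ cheap. So $|\tau(F)|>\lambda$. Hence $F$ is not in the NW cone of $n$. As $F$ is higher than $n$, we get $x(F)>c$. The SW cone of $F$ contains no point of $P\cap\cE$, so
\begin{equation}\label{eq:zone}
\text{every point of $P\cap\cE\cap R$ is higher than $F$.}
\end{equation}

The \emph{barrier} $\Lambda$ is the part of this path from $B$ to $F$. It consists of SE-edges and SW-edges, so it descends. Its SE-edges are steps of the upper walk: their tails are in $Q_\NW$ and have no point of $P\cap\cN$ in their SW cones, and their heads have $\tau>0$ and $y>0$.

Let $U$ be the rightmost vertex of $\Lambda$ and put $\xi=x(U)\ge x(F)$. The vertex $U$ is the head of an SE-edge and lies in $\cN$. So $d^*:=d(U)$ equals $\tau(U)$, and $y(U)=\xi+d^*$. Since $y(U)<y(B)$,
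\begin{equation}\label{eq:room}
\xi+d^*+e^*<|x(B)|<b<r.
\end{equation}
Every point $p$ of norm at most $\xi$ has $d(p)\le d^*$ and $e(p)\le e^*$.

The NE cone of $n$ contains $F$. Let $Z$ be the NE-neighbor of $n$ and put $w=\max(\sigma(Z),0)$. The edge $nZ$ has length $\sigma(Z)+r-c$, and
\[
w\le\sigma(F)<x(F)<|\tau(F)|,\qquad x(Z)<r+w.
\]
A point higher than $n$ lies in the NE cone or the NW cone of $n$. Therefore
\begin{equation}\label{eq:dich}
\text{if $m\in P$ is higher than $n$ and $\sigma(m)<\sigma(Z)$, then $x(m)<c$ and $\tau(m)\ge-\lambda$.}
\end{equation}
In particular
\begin{equation}\label{eq:gF}
g(F)\le2x(F)-w.
\end{equation}
Indeed, let $m\in P\cap\cE$ with $x(m)\le x(F)$. If $\sigma(m)\ge w$, then $-\tau(m)=2x(m)-\sigma(m)\le2x(F)-w$. Otherwise \eqref{eq:dich} gives $-\tau(m)\le\lambda<-\tau(F)\le2x(F)-w$.

\begin{lemma}\label{lem:inside}
If $p\in P\cap(\cN\cup\cE)$ and $\|p\|\le\xi$, then
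\[
\delta(p,t)\le\sigma(p)+2g(p)+2d(p)+2e^*+\min(d^*,2e^*).
\]
\end{lemma}
\begin{proof}
Starting from $p$, use the upper walk above $t$ and the right walk in $Q_\SE$, until reaching $t$ or $Q_\SW$. Define $\Psi=\sigma+2d+2g$ on $\cN\cup\cE$, $\Psi=\tau+2\|\cdot\|+2g$ on $\cW$, and $\Psi=-\tau+2\|\cdot\|+2d$ on $\cS$. On a step of the upper walk, $\Psi$ is the potential of that walk plus $2g$. On a step of the right walk, it is the potential of that walk plus $2d$. So the length of each step is at most the drop in $\Psi$. If we reach $t$, we are done.

Otherwise, as there is no crossing edge on the way, we stop at a point $z=(-x,-y)\in\cW$, and $x+y\le e^*$. The last vertex $u$ in $\cN$ is followed by SE-edges only, so $2x<2|x(u)|<\tau(u)\le d^*$. Thus $4x+2y\le2e^*+\min(d^*,2e^*)$, and the claim follows from \eqref{eq:jump} and \eqref{eq:exit}.
\end{proof}

\subsection*{Staying outside the barrier}

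A point $u\in P$ is \emph{outside} if it is lower than $F$, or if the first vertex $v$ of $\Lambda$ with $y(v)\le y(u)$ satisfies $x(v)\le x(u)$. The vertices of $\Lambda$ are outside, and so is every point with $x>\xi$. The target $t$ is not outside.

\begin{lemma}\label{lem:outside}
Let $u$ be outside.
\begin{enumerate}
\item[(a)] If $y(u)>0$, then the SE-neighbor of $u$, if it exists, is outside. If $u\in Q_\NW$, this neighbor is higher than $t$.
\item[(b)] Suppose that $x(u)>0$ and that the SE cone of $u$ contains no point of $P\cap\cN$; this holds in particular if $u\in\cE$. Then every vertex of $\Lambda$ lower than $u$ is in the SW cone of $u$. If the SW-neighbor $z$ of $u$ has $\sigma(z)\ge0$, then $z$ is outside or lies in the NW cone of $B$.
\item[(c)] If $u$ is lower than $F$ and $x(u)>\xi$, then the NW-neighbor $z$ of $u$ is outside and $\tau(z)\le\tau(F)$.
\end{enumerate}
\end{lemma}
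\begin{proof}
(a) Let $z$ be the SE-neighbor of $u$, and let $v$ be the first vertex of $\Lambda$ with $y(v)\le y(u)$. If no later vertex is to the right of $u$, then $z$ is outside and $x(u)\ge x(F)>0$. Otherwise, let $pp'$ be the first edge of $\Lambda$ after $v$ with $x(p')>x(u)$. It is an SE-edge, $x(p)\le x(u)$, and $p'$ is in the SE cone of $u$. If $z$ is lower than $p$, then both $z$ and $p'$ lie in the SE cones of both $u$ and $p$, which forces $z=p'$. If $z$ is higher than $p$, then the first vertex of $\Lambda$ not higher than $z$ lies between $v$ and $p$ on $\Lambda$, so it is to the left of $z$. In both cases $z$ is outside and higher than $t$.

(b) Suppose that some vertex of $\Lambda$ is lower than $u$ and to its right. As $u$ is outside, the first such vertex is the head of an SE-edge. It has $\tau>0$ and $x>0$, so it is in $\cN$, contrary to the hypothesis. This proves the first claim.

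Suppose that $z$ is not outside. Then the first vertex $v$ of $\Lambda$ with $y(v)\le y(z)$ is in the SE cone of $z$. If $v=B$ we are done. Otherwise its predecessor $p$ is higher than $z$. If $pv$ is an SE-edge, then $z$ is not in the SE cone of $p$, because $\tau(z)>\tau(v)$. So $z$ is in the SW cone of $p$; as $x(z)<0$ and $\sigma(z)\ge0$, it lies in $\cN$, which is impossible. If $pv$ is an SW-edge, then both $z$ and $v$ lie in the SW cones of both $p$ and $u$. This forces $z=v$, which is also impossible.

(c) All of $\Lambda$ is in the NW cone of $u$, so $\tau(z)\le\tau(v)$ for every vertex $v$ of $\Lambda$. Hence no vertex of $\Lambda$ is in the SE cone of $z$.
\end{proof}

\begin{lemma}\label{lem:return}
Let $v\in\cE\cap Q_\NE$ be outside, with $y(v)<r+w-|\tau(F)|$. Follow the mirrored upper walk from $v$ until it reaches $t$ or a point below $t$. Then it ends at an outside point $z\in\cE\cap Q_\SE$ with $\sigma(z)\ge\sigma(F)$.
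\end{lemma}
\begin{proof}
The walk takes the SW-edge of $u$ only when $u$ satisfies the hypothesis of Lemma~\ref{lem:outside}(b), and this edge is then greedy. So the walk stays outside unless some SW-edge $uX$ ends in the NW cone of $B$.

Consider the first such edge. Then $u$ is higher than all of $\Lambda$, so $U$ is in its SW cone and $\sigma(X)\ge\sigma(U)>2\xi\ge2x(F)$. Hence
\[
|x(B)|<|x(X)|=y(X)-\sigma(X)<r+w-|\tau(F)|-2x(F).
\]
Go from $n$ to $q$, along an edge of length $c+b+r-h$, and then on to $F$. By \eqref{eq:L}, Lemma~\ref{lem:inside} applied to $F$, and \eqref{eq:gF},
\[
\delta(n,t)<c+r+4b+2|x(B)|+2g(F)<c+7r-2|\tau(F)|<7r-c.
\]
This contradicts \eqref{eq:goal}.

So the walk stays outside, and it does not reach $t$. Its SE-edges either start in $Q_\NW$ or end in $\cN$, so by Lemma~\ref{lem:outside}(a) they end higher than $t$. Hence its last edge is an SW-edge. The cone of this edge contains $F$ by Lemma~\ref{lem:outside}(b), so $\sigma(z)\ge\sigma(F)>0$.
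\end{proof}

When $w>0$, call a point \emph{clean} if its SW cone contains no point $m\in P$ with $\sigma(m)\ge w$. By Lemma~\ref{lem:outside}(b), a clean outside point of $\cE$ is not higher than $F$. The next lemma reaches such a point by walking from $t$.

\begin{lemma}\label{lem:reverse}
Suppose that $w>0$. Let $p=(x,-y)\in\cE$ be clean and outside, with $x<r$ and $0<y\le r/2$. Then $\delta(p,t)<x+5y$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:clock}(c) with target $p$ and starting point $t$, after the rotation that takes $t-p=(-x,y)$ to $(-y,-x)$. Either the claim holds, or we obtain a point $z=(x',-y')$ in the SW cone of $p$ such that
\[
\delta(t,z)+|\tau(z)-\tau(p)|<x+5y\qquad\text{and}\qquad\|z-p\|<x.
\]
Moreover, either $\|z-p\|<y$, or $z$ is reached from $t$ by SE-edges that are greedy for the target $p$. Note that $0<x'<x$ and $\sigma(z)<w$.

Suppose that $y'\le r$. Then $z\in R$ by \eqref{eq:dich}. Since $z$ is lower than $F$, \eqref{eq:zone} gives $z\in\cS$, that is, $x'<y'$. But then
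\[
\delta(t,z)<x+5y-(\tau(z)-\tau(p))=4y+x'+y'<7y'-x',
\]
so $z$ is a cheap point of $\cS\cap R$, a contradiction.

Hence $y'>r\ge2y$ and $\|z-p\|>y$. So $z$ is reached from $t$ by SE-edges that are greedy for $p$, and
\[
\delta(t,z)<x'+y'\le x+y<3r/2.
\]
If $x'>c$, then $\rho(z-n)\le7\|z-n\|_1=7(x'+y'-c-r)$. This gives $\delta(n,t)<5r-7c$, contradicting \eqref{eq:goal}. So $x'<c$, and $n$ is in the NE cone of $z$. If the chain from $z$ towards $n$ does not overshoot, Lemma~\ref{lem:chain} gives
\[
\delta(n,t)<(c-x')+7(y'-r)+x'+y'<c+5r<7r-c,
\]
again contradicting \eqref{eq:goal}.

So this chain ends at a point $m$ higher than $n$, with $x'<x(m)<c$ and $\sigma(m)<\sigma(n)<0$. Then $m\in\cS\cap R$ and $\tau(m)\ge-\lambda>\tau(z)$. Let $u$ be the predecessor of $z$ on the path from $t$. The point $m$ is to the right of $u$ but not in its SE cone, so $m$ is higher than $u$. Also $u$ is higher than $p$. Hence $u\ne t$ and $u\in\cS\cap R$. Since $\delta(u,t)<x(u)+|y(u)|$, the point $u$ is cheap, a contradiction.
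\end{proof}

\subsection*{The counterclockwise route}

We complete the proof of Lemma~\ref{lem:core} by contradicting \eqref{eq:goal} in each of three cases.

\medskip\noindent\textbf{Case 1: $\sigma(Z)<0$.}
Here $w=0$ and $Z=(\alpha,-\beta)$ with $0<\alpha<\beta<r$. The edge $nZ$ has length $\alpha-\beta+r-c$. Consider the counterclockwise path from $Z$, to which the mirror image of Lemma~\ref{lem:clock} applies.

Suppose that its right walk reaches a vertex $p\in\cE$ with $x(p)\le\xi$. By Lemma~\ref{lem:clock}(a),
\[
\delta(n,p)+\sigma(p)+2g(p)<r-c+4\alpha<5r-c.
\]
We have $\rho(p)\le\sigma(p)+2g(p)+6\xi$, because $g(p)\ge-\tau(p)$. Lemma~\ref{lem:inside} and \eqref{eq:room} give $\delta(p,t)\le\sigma(p)+2g(p)+3(r-\xi)$. Since $\min(6\xi,3(r-\xi))\le2r$, we get $\delta(n,t)<7r-c$.

Suppose that there is no such vertex. We claim that the path does not end in $Q_\SW$. It has no crossing edge, so we may assume that it enters $\cN$. Let $uv$ be its last NW-edge. Then $v\in\cE\cap Q_\NE$ and $x(u)>x(v)>\xi$, so $u$ and $v$ are outside. The point $u$ is lower than $F$, since either $u\in\cS$ or the SW cone of $u$ contains no point of $P\cap\cE$. By Lemma~\ref{lem:outside}(c), $y(v)=x(v)+\tau(v)<r-|\tau(F)|$. From $v$ on, the path is the mirrored upper walk, and it ends in $Q_\SE$ by Lemma~\ref{lem:return}. This proves the claim. Now Lemma~\ref{lem:clock}(c) gives $\delta(Z,t)<\beta+5\alpha$, so $\delta(n,t)<r-c+6\alpha<7r-c$.

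\medskip\noindent\textbf{Case 2: $\sigma(Z)>0$ and $x(Z)\le\xi$.}
Since $x(Z)>0$ and $\sigma(Z)=w<\xi$, we have $\|Z\|\le\xi$ and $g(Z)\le2\xi$. By Lemma~\ref{lem:inside} and \eqref{eq:room},
\[
\delta(n,t)<(w+r-c)+w+4\xi+2d^*+4e^*<5r+2w-c<7r-c.
\]

\medskip\noindent\textbf{Case 3: $\sigma(Z)>0$ and $x(Z)>\xi$.}
Put $K=5r-c+4w$. We build a path from $n$ that begins with the edge $nZ$ and continues in rounds. Each round starts at a vertex $v$ with the following properties.
\begin{enumerate}
\item[(i)] The point $v$ is outside, $\sigma(v)\ge w$, $\tau(v)\le\tau(F)$ and $x(v)<r+w$. In particular $v\in\cE$.
\item[(ii)] Every $m\in P$ with $\sigma(m)\ge w$ and $x(m)\le x(v)$ satisfies $\tau(m)\ge\tau(v)$.
\item[(iii)] $\ell(v)+\sigma(v)-2\tau(v)<K$.
\end{enumerate}
The first round starts at $v=Z$. There (i) and (ii) follow from $\tau=\sigma-2x$, and the left side of (iii) equals $r-c+4x(Z)$.

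A round proceeds as follows. If $y(v)>0$, follow the mirrored upper walk until it is below $t$. Lemma~\ref{lem:return} applies, because $y(v)=x(v)+\tau(v)<r+w-|\tau(F)|$. Then, in either case, follow SW-edges for as long as their heads have $\sigma\ge w$. This leads to a clean point $p=(x,-y)\in\cE\cap Q_\SE$, which is outside by Lemma~\ref{lem:outside}(b). Norms decrease during the round, so $x\le x(v)$. Using (ii),
\begin{equation}\label{eq:p}
x-y\ge w\qquad\text{and}\qquad x+y\le-\tau(v).
\end{equation}

\smallskip\noindent\textbf{Case 3.1: the round visits $\cN$.}
Its first vertex $X$ in $\cN$ is reached from $v$ by SW-edges, and has potential $\sigma(X)+2y(X)<\sigma(X)+2y(v)$. The potential on $\cE$ is $\sigma+2\|\cdot\|$, and the final SW-edges do not increase $\ell+\sigma+2\|\cdot\|$. Therefore
\[
\ell(p)+\sigma(p)+2x<\ell(v)+\sigma(v)+2y(v)<K-2(x+y)+2y(v).
\]
We have $x<y(X)<y(v)<r$, and \eqref{eq:p} gives $2y\le-\tau(v)-w<x(v)-w<r$. So Lemma~\ref{lem:reverse} applies, and
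\[
\delta(n,t)<\ell(p)+x+5y<K+2y(v)-4(x-y)\le5r-c+2y(v)<7r-c.
\]

\smallskip
If the round does not visit $\cN$, it uses only SW-edges, so $\ell(p)+\sigma(p)=\ell(v)+\sigma(v)$. We assume this from now on.

\smallskip\noindent\textbf{Case 3.2: $x\le\xi$ and $y\le r/2$.}
By (iii), \eqref{eq:p} and Lemma~\ref{lem:reverse},
\[
\delta(n,t)<K-(x-y)-2(x+y)+x+5y=K-2x+4y\le5r-c+2x<7r-c.
\]

\smallskip\noindent\textbf{Case 3.3: $x\le\xi$ and $y>r/2$.}
By (ii), \eqref{eq:dich} and $\lambda<|\tau(F)|\le-\tau(v)$, we have $g(p)\le-\tau(v)$. Also $w\le x-y<\xi-r/2$. By (iii), Lemma~\ref{lem:inside} and \eqref{eq:room},
\[
\delta(n,t)<K+2d^*+4e^*<3r-c+4(\xi+d^*+e^*)<7r-c.
\]

\smallskip\noindent\textbf{Case 3.4: $x>\xi$.}
The point $p$ is lower than $F$. It is higher than $n$, since $y\le x-w<r$. Follow its NW-edge $pv'$ and start the next round at $v'$. By Lemma~\ref{lem:outside}(c), $v'$ is outside and $\tau(v')\le\tau(F)<-\lambda$. So $\sigma(v')\ge w$ by \eqref{eq:dich}, and (i) holds. Since $p$ is clean, every point with $\sigma\ge w$ to the left of $p$ is in its NW cone, which gives (ii). The edge $pv'$ has length $\tau(v')-\tau(p)\le\tau(v')-\tau(v)$, and $\sigma$ grows along it by at most its length, which gives (iii).

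\smallskip
As $x(v')<x(v)$, Case 3.4 occurs only finitely often. So every case contradicts \eqref{eq:goal}, and Lemma~\ref{lem:core} is proved.\qed

\section{Lower bound}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is tight. In this section lengths are Euclidean. Fix $0<a<1$ and a sufficiently small $\varepsilon>0$, and let $t=(0,0)$ and $s=(a,-1)$. For a point $p$ write $p'=s-p$. Our point set is invariant under $p\mapsto p'$, so we describe only half of it.

This half consists of eleven points $p_1,\dots,p_{11}$ and a staircase. Each $p_j$ is its base point plus $\varepsilon$ times its offset, as listed in Table~\ref{tab:lower}. For the staircase, take an integer $k\ge\varepsilon^{-2}$, put $\eta=(a-\varepsilon)/k$, and let $t_0=t,t_1,\dots,t_{2k}$ have consecutive differences that alternate between $\eta(1-\varepsilon,\varepsilon)$ and $\eta(\varepsilon,1-\varepsilon)$. It ends at $t_{2k}=(a-\varepsilon,a-\varepsilon)$ and satisfies $|\tau(t_i)|\le\varepsilon^2$. Its purpose is to make travel along the diagonal cost almost the $L_1$ distance. The intended shortest path is $s,p_1,p_2,p_3,p_4,t_{2k},\dots,t_0$.

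\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cccc|c}
point & base & offset & NE & NW & SW & SE & label $H$\\ \hline
$p_1$ & $(-1,-1)$ & $(3,1)$ & $p_2$ & $p_8$ & $p_7$ & $p_4'$ & $1+a$\\
$p_2$ & $(-1,1)$ & $(4,-7)$ & $p_{10}$ & -- & $p_8$ & $p_3$ & $3+a$\\
$p_3$ & $(1,1)$ & $(-12,-11)$ & $p_7'$ & $p_{11}$ & $p_4$ & $p_1'$ & $5+a$\\
$p_4$ & $(1,a)$ & $(-13,10)$ & $p_3$ & $p_{11}$ & $t_{2k}$ & $p_1'$ & $6$\\
$p_5$ & $(-2,0)$ & $(7,-2)$ & $p_9$ & -- & -- & $p_6$ & $5+a$\\
$p_6$ & $(-2,-2)$ & $(9,8)$ & $p_3'$ & $p_5$ & -- & $p_7$ & $3+a$\\
$p_7$ & $(-1,-2)$ & $(2,6)$ & $p_3'$ & $p_6$ & -- & $p_{11}'$ & $2+a$\\
$p_8$ & $(-1,1)$ & $(1,-9)$ & $p_2$ & -- & $p_9$ & $p_3$ & $3+a$\\
$p_9$ & $(-2,1)$ & $(8,-10)$ & $p_8$ & -- & $p_5$ & $p_3$ & $4+a$\\
$p_{10}$ & $(-1,2)$ & $(5,-14)$ & $p_{11}$ & -- & $p_2$ & $p_3$ & $4+a$\\
$p_{11}$ & $(0,2)$ & $(-1,-13)$ & -- & -- & $p_{10}$ & $p_3$ & $5+a$\\ \hline
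$t_i$ & & & $t_{i+1}$ & $p_{11}$ & $t_{i-1}$ & $p_1'$ & $7+a-\sigma(t_i)$
\end{tabular}
\caption{Half of the point set, with the neighbor of each point in each cone. A dash marks an empty cone. In the last row, read $t_{-1}=p_5$ and $t_{2k+1}=p_4$.}
\label{tab:lower}
\end{table}

To check the neighbors in the table, note that the order of the points from left to right is
\[
p_5,p_9,p_6,\ p_8,p_7,p_1,p_2,p_{10},\ p_3',p_4',\ p_{11},\ \{t_i,t_i'\},\ p_{11}',\ p_4,p_3,\ p_{10}',p_2',p_1',p_7',p_8',\ p_6',p_9',p_5',
\]
and that their order from bottom to top is
\[
p_{11}',p_{10}',\ p_7,p_2',p_6,p_8',p_9',p_3',\ p_4',\{t_i'\},\ p_1,p_5',\ p_5,p_1',\{t_i\},\ p_4,\ p_3,p_9,p_8,p_6',p_2,p_7',\ p_{10},p_{11}.
\]
Within each cone, the base points determine the neighbor except for ties, and the offsets break those ties as follows. Each list is in increasing order.
\begin{itemize}
\item Near $\tau=2$ the order is $p_{11},p_2,p_8,p_5$.
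\item Near $\tau=0$ it is $p_1,p_6,\{t_i\},p_3$.
\item Near $\tau=-1-a$, the point $p_1'$ comes after all the $t_i'$.
\item Near $\sigma=-2$ the order is $p_4',p_1,p_5$.
\item Near $\sigma=0$ it is $p_8,p_2,t$.
\end{itemize}
All these comparisons are strict, and the relative horizontal order of the two staircases is irrelevant. So an arbitrarily small further perturbation puts the set in general position without changing the graph.

\begin{theorem}\label{thm:lower}
For every $a\in(0,1)$, the distance between $s$ and $t$ in this $\theta_4$-graph is at least $7+a-O(\varepsilon)$. Consequently, the worst-case stretch factor of the $\theta_4$-graph is exactly $5\sqrt2$.
\end{theorem}
\begin{proof}
Extend the labels of Table~\ref{tab:lower} by $H(p')=7+a-H(p)$. Then $H(s)=0$ and $H(t)=7+a$. Along an edge of either staircase, $H$ changes by $\eta$ and the length is at least $(1-\varepsilon)\eta$. We claim that along every other edge, $H$ changes by at most the length plus $O(\varepsilon)$. By symmetry it suffices to check the edges in the table, and we ignore terms of order $\varepsilon$.
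\begin{itemize}
\item On $p_1p_2$, $p_1p_8$, $p_2p_3$, $p_8p_3$, $p_5p_6$ and $tp_5$, the change and the length are both $2$.
\item On $p_1p_7$, $p_2p_{10}$, $p_5p_9$, $p_6p_7$, $p_8p_9$, $p_{10}p_{11}$, $p_9p_3$ and $p_{10}p_3$, the change is $1$ and the length is at least $1$.
\item On $p_3p_4$, $p_4t_{2k}$, $p_3p_1'$ and $p_4p_{11}$, the change is $1-a$ and the length is at least $1-a$.
\item On $p_3p_7'$, $p_7p_3'$ and $p_7p_{11}'$, the change is $a$ and the length is at least $a$.
\item On $p_6p_3'$, the change and the length are both $1+a$.
\item On $p_1p_4'$, $p_2p_8$, $p_3p_{11}$ and $p_4p_1'$, the change is $0$.
\item Let $t_i$ be near $(x,x)$. On $t_ip_{11}$ the change is $2-2x$ and the length is at least $2-x$. On $t_ip_1'$ the change is $1+a-2x$ and the length is at least $1+a-x$.
\end{itemize}
Each of these edges, and each of their mirror images, is incident to one of the $22$ points $p_j,p_j'$. So a simple path contains at most $44$ of them, and every $s$-$t$-path has length at least $7+a-O(\varepsilon)$.

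For $a=1/7$ we have $(7+a)/\sqrt{1+a^2}=\sqrt{50}$. Letting $\varepsilon\to0$, the stretch factor of the construction tends to $5\sqrt2$, which matches Theorem~\ref{thm:upper}.
\end{proof}

\end{document}
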